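\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumitem,bm,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\setlist[enumerate]{label=\textnormal{(\arabic*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[2]{\Vert #1\Vert_{#2}}
\newcommand{\action}[1]{\langle #1\rangle}
\newcommand{\dH}[1]{\dot{H}^{#1}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bff}{\bm{f}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Div}{div}

\title[Weak solutions of a fractional Stokes-Magneto system]{A short proof of existence and uniqueness of weak solutions of a fractional Stokes-Magneto system}
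\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q35; 76W05}
\keywords{Magnetic relaxation; Weak solutions; Uniqueness; Fractional diffusions}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Kim and Kwon on weak solutions of the Stokes-Magneto system in $\R^d$ ($d\ge2$) with diffusions $\Lambda^{2\alpha}\bu$ and $\Lambda^{2\beta}\bb$, where $1/2<\alpha<(d+1)/2$. The proof also needs fewer hypotheses. Global weak solutions with initial data in $L_2$ exist for every $\beta>0$. They are unique, are continuous in time, and satisfy the energy identity whenever $\alpha+\beta\ge d/2+1$, which is the range suggested by scaling.
\end{abstract}
\maketitle

\section{Introduction}

Replacing the Laplacian in a fluid model by a fractional power is a common way to measure how much dissipation is needed to control the nonlinearity. This paper concerns the Stokes-Magneto system
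\begin{equation}\label{eq:SM}
\left\{
\begin{alignedat}{2}
\nu\Lambda^{2\alpha}\bu+\nabla p_*&=(\bb\cdot\nabla)\bb&&\quad\text{in }\R^d\times(0,\infty),\\
\partial_t\bb+\eta\Lambda^{2\beta}\bb+(\bu\cdot\nabla)\bb&=(\bb\cdot\nabla)\bu&&\quad\text{in }\R^d\times(0,\infty),\\
\Div\bu=\Div\bb&=0&&\quad\text{in }\R^d\times(0,\infty),\\
\bb(\cdot,0)&=\bb_0&&\quad\text{on }\R^d
\end{alignedat}
\right.
\end{equation}
for a velocity $\bu$, a magnetic field $\bb$, and a total pressure $p_*$, where $\Lambda=(-\Delta)^{1/2}$ and $\nu,\eta>0$. Our standing assumptions and notation are
\begin{equation}\label{eq:standing}
d\ge2,\quad \frac12<\alpha<\frac{d+1}{2},\quad\beta>0,\quad\text{and}\quad q=\frac{d}{d+1-2\alpha}\in(1,\infty).
\end{equation}

The system comes from Moffatt's program \cite{M85,M21} of reaching magnetostatic equilibria by relaxation. For the non-resistive case $\eta=0$, we refer to Beekie-Friedlander-Vicol \cite{BFV22} and Tan \cite{T23}. Restoring the inertial terms in the first equation gives the generalized MHD system, whose global weak solutions were constructed by Duvaut-Lions \cite{DL72} for $\alpha=\beta=1$ and by Wu \cite{W03} for all positive exponents.

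For \eqref{eq:SM} with $\alpha=\beta=1$, McCormick-Robinson-Rodrigo \cite{MRR14} obtained global weak solutions when $d=2,3$, and their uniqueness when $d=2$. Ji-Tan \cite{JT21} found global strong solutions for $d=3$, $\alpha=1$, and $\beta\ge3/2$. General exponents were treated by Kim-Kwon \cite{KK23}. Under \eqref{eq:standing}, they proved existence of global weak solutions if
\begin{equation}\label{eq:KK1}
\min\{\alpha+\beta,2\alpha+\beta-1\}>\frac d2,
\end{equation}
and uniqueness, continuity in time, and the energy identity if
\begin{equation}\label{eq:KK2}
\beta\ge1\quad\text{and}\quad\min\{\alpha+\beta,2\alpha+\beta-1\}\ge\frac d2+1.
\end{equation}
Later, Bae-Kwon-Shin \cite{BKS23} constructed mild solutions for data in the scaling-invariant space $L_{d/(\alpha+\beta-1)}$, in a range of exponents that allows $1/2<\beta<1$. These solutions are global for small data and are unique in a time-weighted class.

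Our purpose is to give a simple proof of the theorems of \cite{KK23}. The relevant function spaces are dictated by the formal energy identity
\begin{equation}\label{eq:energy}
\norm{\bb(t)}{2}^2+2\int_0^t\left(\nu\norm{\Lambda^\alpha\bu}{2}^2+\eta\norm{\Lambda^\beta\bb}{2}^2\right)d\tau=\norm{\bb_0}{2}^2
\end{equation}
and by the weak-type bound $\norm{\bu}{q,\infty}\lesssim\norm{\bb}{2}^2$ for the first equation. We use the same notion of solution as \cite{KK23}; see Section \ref{sec:prelim} for the notation.

\begin{defn}\label{def:weak}
Given $0<T\le\infty$ and a divergence-free $\bb_0\in L_2$, a \emph{weak solution} of \eqref{eq:SM} in $[0,T)$ consists of vector fields
\[
\bu\in L_\infty(0,T;L_{q,\infty})\cap L_2(0,T;\dH\alpha),\quad
\bb\in L_\infty(0,T;L_2)\cap L_2(0,T;\dH\beta)
\]
with the following properties.
\begin{enumerate}
\item For almost every $t$, the fields $\bu(t)$ and $\bb(t)$ are divergence-free, and
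\[
\nu\int_{\R^d}\Lambda^\alpha\bu(t)\cdot\Lambda^\alpha\Phi\,dx=-\int_{\R^d}\bb(t)\otimes\bb(t):\nabla\Phi\,dx\quad\text{for all }\Phi\in C^\infty_{c,\sigma}.
\]
\item Every $\Phi\in C_c^\infty(\R^d\times[0,T);\R^d)$ satisfies
\begin{multline}\label{eq:magnetic}
\int_0^T\!\!\int_{\R^d}\bb\cdot(-\partial_t\Phi+\eta\Lambda^{2\beta}\Phi)\,dxdt-\int_{\R^d}\bb_0\cdot\Phi(0)\,dx\\
=\int_0^T\!\!\int_{\R^d}(\bu\otimes\bb-\bb\otimes\bu):\nabla\Phi\,dxdt.
\end{multline}
\end{enumerate}
The solution is \emph{global} if $T=\infty$.
\end{defn}

Since the Schwartz class is a separable metric space, it makes no difference if the exceptional set of times in (1) is allowed to depend on the test function. We now state the two results.

\begin{thm}\label{thm:existence}
Assume \eqref{eq:standing}. Then \eqref{eq:SM} has a global weak solution for every divergence-free $\bb_0\in L_2$.
\end{thm}

\begin{thm}\label{thm:uniqueness}
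Assume \eqref{eq:standing} and $\alpha+\beta\ge d/2+1$. Then \eqref{eq:SM} has exactly one global weak solution for every divergence-free $\bb_0\in L_2$. This solution belongs to $C([0,\infty);L_{q,\infty}\times L_2)$, and \eqref{eq:energy} holds for all $t\ge0$.
\end{thm}

\begin{rem*}
(a) These theorems contain \cite[Theorems 1.2 and 1.3]{KK23}, since \eqref{eq:KK1} is dropped and \eqref{eq:KK2} is weakened. For example, existence for $\alpha=\beta=1$ holds in every dimension, whereas \eqref{eq:KK1} requires $d\le3$. The uniqueness range is strictly larger than \eqref{eq:KK2} when $\alpha<1$ or $\alpha>d/2$.

(b) As noted in \cite{BKS23}, the system is invariant under the scaling
\[
(\bu,\bb)(x,t)\mapsto(\lambda^{2\beta-1}\bu,\lambda^{\alpha+\beta-1}\bb)(\lambda x,\lambda^{2\beta}t).
\]
Thus $\alpha+\beta\ge d/2+1$ means that $L_2$ is critical or subcritical. We make no claim about uniqueness below this threshold.
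\end{rem*}

The first equation determines $\bu$ as a quadratic function of $\bb$, so \eqref{eq:SM} becomes $\partial_t\bb+\eta\Lambda^{2\beta}\bb=\cN(\bb,\bb,\bb)$ for a trilinear operator $\cN$. Our main tool for uniqueness is the estimate
\begin{equation}\label{eq:key}
\norm{\cN(\bff_1,\bff_2,\bff_3)}{\dH{-\gamma}}\lesssim\norm{\bff_1}{\dH\sigma}\norm{\bff_2}{\dH\sigma}\norm{\bff_3}{\dH{1/2}},
\end{equation}
where $\gamma=d/2+1-\alpha$ and $2\sigma+1/2=\gamma$. The point is to measure the velocity in $\dH{\alpha-1/2}$ instead of the spaces of Definition \ref{def:weak}. The assumption on $\alpha$ says exactly that $0<\alpha-1/2<d/2$, and so \eqref{eq:key} follows from two applications of the classical product law, with no case distinction. For $\beta\ge\gamma$, it puts $\partial_t\bb$ in $L_2(0,T;H^{-\beta})$, and we conclude as Lions-Prodi \cite{LP59} did for the two-dimensional Navier-Stokes equations. This replaces the Sobolev-Lorentz interpolation inequalities, the fractional Leibniz rule, and the theory of perturbed heat equations used in \cite{KK23}.

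For existence, the energy bounds the approximate velocities locally in $L_2$, and the approximate magnetic fields are locally compact in $L_2$. Weak convergence of the velocities is therefore enough. We need neither their strong convergence nor a spatial $L_2$-bound for $\bu\otimes\bb$; it is through these two steps that \eqref{eq:KK1} enters in \cite{KK23}. Finally, the Stokes equations are handled in one lemma, without an explicit kernel or a construction of the pressure.

Several ingredients are taken from earlier work. The weak-type bound and the identification of the limit velocity from the limit magnetic field go back to \cite{MRR14}, where $\partial_t\bb\in L_2(0,T;H^{-1})$ was also shown for $d=2$ and $\alpha=\beta=1$. We use Friedrichs' Fourier truncation and the exclusion of polynomials as in \cite{KK23}, and the splitting \eqref{eq:near-far} is a weak form of one used there. Treating the system as a cubic equation for $\bb$ is the approach of \cite{BKS23}, in Lebesgue spaces. The remark that the energy gives meaning to $\bu\otimes\bb$ appears, for the torus, in \cite{T23}.

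Section \ref{sec:prelim} lists the textbook results that we use and proves the product law. Section \ref{sec:Stokes} treats the Stokes equations. Theorems \ref{thm:existence} and \ref{thm:uniqueness} occupy Sections \ref{sec:existence} and \ref{sec:uniqueness}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Replacing $(\bu,\bb)(x,t)$ by $(\eta^{-1}\bu,(\nu\eta)^{-1/2}\bb)(x,t/\eta)$, we assume from now on that $\nu=\eta=1$.

The norm of $L_p=L_p(\R^d)$ is $\norm{\cdot}{p}$, and the quasi-norm of the weak space $L_{p,\infty}$ is $\norm{\cdot}{p,\infty}$. The set $C^\infty_{c,\sigma}$ consists of the divergence-free fields in $C_c^\infty(\R^d;\R^d)$, and $B_R=\{|x|<R\}$. Constants implied by $\lesssim$ depend only on $d$, the exponents, and any subscripts. Summing over repeated indices, we set
\[
(\bu\otimes\bb)^{jk}=u^jb^k,\quad \bF:\nabla\Phi=F^{jk}\partial_j\Phi^k,\quad(\Div\bF)^k=\partial_jF^{jk},\quad(\xi\cdot\bF)^k=\xi_jF^{jk}.
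\]
Thus $\Div(\bu\otimes\bb)=(\bu\cdot\nabla)\bb$ when $\Div\bu=0$. We use the unitary Fourier transform $\hat f(\xi)=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}f(x)\,dx$, with inverse $f^\vee$, on the Schwartz class $\mathscr S$ and its dual $\mathscr S'$. If $\hat f$ is locally integrable, we put $\cS_nf=(\chi_{B_n}\hat f)^\vee$.

\subsection{Sobolev spaces}
The space $H^s$ has the norm $\norm{(1+|\xi|^2)^{s/2}\hat f}{2}$. We say that $f\in\mathscr S'$ belongs to $\dH s$ if $\hat f$ is a function on $\R^d\setminus\{0\}$ and $|\xi|^s\hat f$ is square integrable there. Then $\Lambda^sf\in L_2$ is the inverse transform of $|\xi|^s\hat f$, and $\norm{f}{\dH s}=\norm{\Lambda^sf}{2}$. Modulo polynomials, this is the space used in \cite{KK23}. By duality,
\[
\norm{f}{\dH s}=\sup\{|\action{f,\phi}|:\hat\phi\in C_c^\infty(\R^d\setminus\{0\}),\ \norm{\phi}{\dH{-s}}\le1\},
\]
with the value $\infty$ if $f\notin\dH s$. Hence $\norm{\cdot}{\dH s}$ is lower semicontinuous on $\mathscr S'$.

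We quote four standard facts. For (1), see \cite[Section 1.3]{BCD11}; for (2), see \cite[Theorem 1.2.13]{G14}; and for (3) and (4), see \cite[Chapter III, Theorem 2.1 and Lemma 1.2]{T77}.

\begin{prop}\label{prop:standard}\leavevmode
\begin{enumerate}
\item \textnormal{(Sobolev)} Let $0\le s<d/2$ and $1/p=1/2-s/d$. Then $\norm{f}{p}\lesssim\norm{f}{\dH s}$ if $\hat f$ is locally integrable. Dually, $\norm{g}{\dH{-s}}\lesssim\norm{g}{p/(p-1)}$.
\item \textnormal{(Young)} If $1<p<\infty$, then $\norm{f*g}{p,\infty}\lesssim\norm{f}{p,\infty}\norm{g}{1}$.
\item \textnormal{(Aubin-Lions)} Let $X\hookrightarrow Y\hookrightarrow Z$ be Hilbert spaces, the first embedding being compact, and let $T<\infty$. If $\{f_n\}$ is bounded in $L_2(0,T;X)$ and $\{\partial_tf_n\}$ is bounded in $L_2(0,T;Z)$, then $\{f_n\}$ is relatively compact in $L_2(0,T;Y)$.
\item \textnormal{(Lions-Magenes)} Let $T<\infty$. If $f\in L_2(0,T;H^\beta)$ and $\partial_tf\in L_2(0,T;H^{-\beta})$, then $f$ has a representative in $C([0,T];L_2)$, and $\norm{f}{2}^2$ is absolutely continuous with derivative $2\action{\partial_tf,f}$.
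\end{enumerate}
\end{prop}

\subsection{A product estimate}
The next lemma is classical (see e.g.\ \cite[Corollary 2.55]{BCD11}). We recall how it follows from Sobolev's inequality.

\begin{lem}\label{lem:product}
Let $0<s_1,s_2<d/2$ and $r=s_1+s_2-d/2$. If $f\in\dH{s_1}$ and $g\in\dH{s_2}$ have locally integrable Fourier transforms, then so does $fg$, and
\[
\norm{fg}{\dH r}\lesssim\norm{f}{\dH{s_1}}\norm{g}{\dH{s_2}}.
\]
\end{lem}

\begin{proof}
The inequalities of H\"older and Sobolev give $\norm{fg}{p}\lesssim\norm{f}{\dH{s_1}}\norm{g}{\dH{s_2}}$, where $1/p=1/2-r/d$. If $r\le0$, then $1<p\le2$, and the dual Sobolev inequality finishes the proof.

Let $r>0$, and suppose first that $\hat f$ and $\hat g$ are supported in an annulus. Put $f_1=|\hat f|^\vee$ and $g_1=|\hat g|^\vee$. Inserting $|\xi|^r\lesssim|\xi-\zeta|^r+|\zeta|^r$ in the convolution $\hat f*\hat g$, we get
\[
\norm{fg}{\dH r}\lesssim\norm{(\Lambda^rf_1)g_1}{2}+\norm{f_1\Lambda^rg_1}{2}\lesssim\norm{f}{\dH{s_1}}\norm{g}{\dH{s_2}},
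\]
by the case $r=0$ for the pairs $(d/2-s_2,s_2)$ and $(s_1,d/2-s_1)$. In general, we restrict $\hat f$ and $\hat g$ to $\{1/n<|\xi|<n\}$. The resulting products tend to $fg$ in $L_p$, and their transforms form a Cauchy sequence in $L_2(|\xi|^{2r}d\xi)$. This space embeds into $L_{1,\mathrm{loc}}$ because $r<d/2$, and the lemma follows.
\end{proof}

\section{Fractional Stokes equations}\label{sec:Stokes}

Let $P(\xi)$ be the orthogonal projection onto $\xi^\perp$. For a tensor field $\bF\in L_1$, the formal solution of $\Lambda^{2\alpha}\bu+\nabla p_*=\Div\bF$, $\Div\bu=0$ is
\[
\cU\bF=(m\hat\bF)^\vee,\quad\text{where}\quad m(\xi)\mathbf{A}=i|\xi|^{-2\alpha}P(\xi)(\xi\cdot\mathbf{A}).
\]
The symbol $m$ is smooth away from the origin and homogeneous of degree $1-2\alpha\in(-d,0)$. Hence $\cU\bF$ is a divergence-free tempered distribution with a locally integrable Fourier transform, and
\begin{equation}\label{eq:symbol}
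|\widehat{\cU\bF}(\xi)|\le|\xi|^{1-2\alpha}|\hat\bF(\xi)|\le|\xi|^{1-2\alpha}\norm{\bF}{1}.
\end{equation}
From \eqref{eq:symbol} and Plancherel's theorem, we read off
\begin{equation}\label{eq:split}
\norm{\cS_n\cU\bF}{\infty}\lesssim_n\norm{\bF}{1}\quad\text{and}\quad\norm{(I-\cS_1)\cU\bF}{2}\le\norm{\cU\bF}{\dH\alpha}.
\end{equation}

\begin{lem}\label{lem:Stokes}
Let $\bF\in L_1$.
\begin{enumerate}
\item We have $\norm{\cU\bF}{q,\infty}\lesssim\norm{\bF}{1}$.
\item A divergence-free field $\bu\in L_{q,\infty}\cap\dH\alpha$ equals $\cU\bF$ if and only if
\begin{equation}\label{eq:Stokes}
\int_{\R^d}\Lambda^\alpha\bu\cdot\Lambda^\alpha\Phi\,dx=-\int_{\R^d}\bF:\nabla\Phi\,dx\quad\text{for all }\Phi\in C^\infty_{c,\sigma}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use the usual dyadic bound for the kernel of a homogeneous symbol. Choose $0\le\varphi\in C_c^\infty(\R^d\setminus\{0\})$ with $\sum_{j\in\mathbb Z}\varphi(2^{-j}\xi)=1$ for $\xi\ne0$, and let $K=(\varphi m)^\vee\in\mathscr S$. The inverse transform of $\varphi(2^{-j}\cdot)m$ is $2^{jd/q}K(2^j\cdot)$, and
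\[
\sum_{j\in\mathbb Z}2^{jd/q}|K(2^jx)|\lesssim\sum_{j\in\mathbb Z}2^{jd/q}\min\{1,|2^jx|^{-d}\}\lesssim|x|^{-d/q}.
\]
By dominated convergence, $m^\vee=\sum_j2^{jd/q}K(2^j\cdot)$ in $\mathscr S'$, and so $m^\vee\in L_{q,\infty}$. Now apply Proposition \ref{prop:standard} (2) to $\cU\bF=(2\pi)^{-d/2}m^\vee*\bF$.

(2) Define a function in $\mathscr S'$ by $\bh(\xi)=|\xi|^{2\alpha}\hat\bu(\xi)-i\xi\cdot\hat\bF(\xi)$ for $\xi\ne0$. By Parseval's formula, \eqref{eq:Stokes} means that $\int\bh\cdot\overline{\hat\Phi}\,d\xi=0$ for all $\Phi\in C^\infty_{c,\sigma}$. This holds if $\bu=\cU\bF$, because then $\bh(\xi)$ is parallel to $\xi$.

Conversely, assume \eqref{eq:Stokes}. For any vector field $\Psi\in C_c^\infty$, we may take $\Phi=\nabla\Div\Psi-\Delta\Psi$, whose transform is $|\xi|^2P\hat\Psi$. It follows that $P\bh=0$ almost everywhere. Since $\Div\bu=0$, this says that $\hat\bu=m\hat\bF$ away from the origin. So $\bu-\cU\bF$ is a polynomial, and it vanishes because it lies in $L_{q,\infty}$.
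\end{proof}

In particular, every weak solution satisfies $\bu=\cU(\bb\otimes\bb)$ for almost all $t$, and \eqref{eq:split} shows that the right side of \eqref{eq:magnetic} converges absolutely. Accordingly, for $\bff_1,\bff_2,\bff_3\in L_2$, we define
\[
\cN(\bff_1,\bff_2,\bff_3)=\Div(\bff_3\otimes\bv-\bv\otimes\bff_3),\quad\text{where }\bv=\cU(\bff_1\otimes\bff_2),
\]
whenever the products are locally integrable. We abbreviate $\cN(\bb,\bb,\bb)$ to $\cN(\bb)$. As the divergence of an antisymmetric tensor, $\cN(\bff_1,\bff_2,\bff_3)$ is divergence-free.

\section{Proof of Theorem \ref{thm:existence}}\label{sec:existence}

\subsection{Approximate solutions}
Let $V_n$ be the closed subspace of $L_2$ formed by the real divergence-free fields $\bb$ with $\cS_n\bb=\bb$.

\begin{lem}\label{lem:truncated}
The trilinear map $\cS_n\cN:V_n^3\to V_n$ is bounded. Moreover, every $\bb\in V_n$ satisfies
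\begin{equation}\label{eq:cancel}
\action{\cN(\bb),\bb}=-\norm{\cU(\bb\otimes\bb)}{\dH\alpha}^2.
\end{equation}
\end{lem}

\begin{proof}
If $\bff_1,\bff_2\in V_n$, then $\bv=\cU(\bff_1\otimes\bff_2)$ equals $\cS_{2n}\bv$. So $\norm{\bv}{\infty}\lesssim_n\norm{\bff_1}{2}\norm{\bff_2}{2}$ by \eqref{eq:split}. The first claim follows because $\cS_n\Div$ is bounded on $L_2$.

Let $\bF=\bb\otimes\bb$ and $\bu=\cU\bF$. Since $\hat\bu$ is integrable with compact support, both $\bu$ and $\nabla\bu$ are bounded. Also $\bb\in H^1$. Thus $\cN(\bb)=(\bb\cdot\nabla)\bu-(\bu\cdot\nabla)\bb$ in $L_2$, and the last term is orthogonal to $\bb$ because $\Div\bu=0$. Using Fubini's theorem and $P\hat\bu=\hat\bu$, we obtain
\[
\action{\cN(\bb),\bb}=\int_{\R^d}\bF:\nabla\bu\,dx=-\int_{\R^d}(i\xi\cdot\hat\bF)\cdot\overline{\hat\bu}\,d\xi=-\int_{\R^d}|\xi|^{2\alpha}|\hat\bu|^2\,d\xi.\qedhere
\]
\end{proof}

By Lemma \ref{lem:truncated}, the problem
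\begin{equation}\label{eq:approx}
\partial_t\bb_n+\Lambda^{2\beta}\bb_n=\cS_n\cN(\bb_n),\quad\bb_n(0)=\cS_n\bb_0
\end{equation}
is an ordinary differential equation in $V_n$ whose vector field is Lipschitz on bounded sets. Let $\bb_n$ be its maximal solution and $\bu_n=\cU(\bb_n\otimes\bb_n)$. Pairing \eqref{eq:approx} with $\bb_n$ and using \eqref{eq:cancel}, we find
\begin{equation}\label{eq:energy-n}
\norm{\bb_n(t)}{2}^2+2\int_0^t\left(\norm{\bu_n}{\dH\alpha}^2+\norm{\bb_n}{\dH\beta}^2\right)d\tau\le\norm{\bb_0}{2}^2.
\end{equation}
Hence $\bb_n$ exists for all $t\ge0$.

\subsection{Compactness}
Fix an integer $\ell>\max\{d/2+1,2\beta\}$, and let $R,T<\infty$. By \eqref{eq:split} and \eqref{eq:energy-n},
\begin{equation}\label{eq:u-bound}
\{\bu_n\}\quad\text{is bounded in }L_2(0,T;L_\infty+L_2).
\end{equation}
So $\{\bu_n\otimes\bb_n\}$ is bounded in $L_2(0,T;L_2+L_1)$. Since $L_2+L_1\hookrightarrow H^{1-\ell}$, it follows with \eqref{eq:approx} that
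\begin{equation}\label{eq:N-bound}
\{\cN(\bb_n)\}\text{ and }\{\partial_t\bb_n\}\quad\text{are bounded in }L_2(0,T;H^{-\ell}).
\end{equation}
By Rellich's theorem, Proposition \ref{prop:standard} (3) applies to $H^\beta(B_R)\hookrightarrow L_2(B_R)\hookrightarrow H^{-\ell}(B_R)$. A diagonal argument gives a field $\bb$ and a subsequence, not relabeled, such that for all finite $R$ and $T$,
\begin{equation}\label{eq:b-conv}
\bb_n\to\bb\ \text{ in }L_2(B_R\times(0,T)),\quad\bb_n(t)\to\bb(t)\ \text{ in }L_2(B_R)\text{ for a.e. }t.
\end{equation}
For almost every $t$, we then have $\norm{\bb(t)}{2}\le\norm{\bb_0}{2}$, $\bb_n(t)\to\bb(t)$ weakly in $L_2$, and $\Div\bb(t)=0$.

\subsection{Passage to the limit}
Define $\bu=\cU(\bb\otimes\bb)$. By Lemma \ref{lem:Stokes} (1), the fields $\bu$ and $\bu_n$ are uniformly bounded in $L_\infty(0,\infty;L_{q,\infty})$.

Given a vector field $\Phi\in\mathscr S$, put $\bG=(m^*\hat\Phi)^\vee$, where $m^*(\xi)$ is the adjoint of $m(\xi)$. Then $\action{\cU\bF,\Phi}=\int F^{jk}G^{jk}\,dx$ for all $\bF\in L_1$. Hence for almost every $t$,
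\begin{equation}\label{eq:near-far}
\begin{aligned}
|\action{\bu_n(t)-\bu(t),\Phi}|&\le\norm{\bG}{\infty}\norm{(\bb_n\otimes\bb_n-\bb\otimes\bb)(t)}{L_1(B_R)}\\
&\quad+2\norm{\bb_0}{2}^2\sup_{|x|\ge R}|\bG(x)|.
\end{aligned}
\end{equation}
Since $m^*\hat\Phi\in L_1$, the function $\bG$ is bounded and vanishes at infinity by the Riemann-Lebesgue lemma. Letting $n\to\infty$ and then $R\to\infty$, we see that $\bu_n(t)\to\bu(t)$ in $\mathscr S'$ for almost every $t$. Lower semicontinuity, Fatou's lemma, and \eqref{eq:energy-n} now give $\bu\in L_2(0,\infty;\dH\alpha)$ and $\bb\in L_2(0,\infty;\dH\beta)$. So $(\bu,\bb)$ lies in the class of Definition \ref{def:weak}, and it has property (1) by Lemma \ref{lem:Stokes} (2).

By dominated convergence in $t$, we also have $\bu_n\to\bu$ as distributions on $\R^d\times(0,\infty)$. In view of \eqref{eq:u-bound}, it follows that
\begin{equation}\label{eq:u-conv}
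\bu_n\to\bu\quad\text{weakly in }L_2(B_R\times(0,T))\text{ for all finite }R\text{ and }T.
\end{equation}
Testing \eqref{eq:approx} with $\Phi\in C_c^\infty(\R^d\times[0,\infty);\R^d)$ gives
\begin{multline*}
\int_0^\infty\!\!\int_{\R^d}\bb_n\cdot(-\partial_t\Phi+\Lambda^{2\beta}\Phi)\,dxdt-\int_{\R^d}\cS_n\bb_0\cdot\Phi(0)\,dx\\
=\int_0^\infty\!\!\int_{\R^d}(\bu_n\otimes\bb_n-\bb_n\otimes\bu_n):\nabla\Phi\,dxdt+\int_0^\infty\action{\cN(\bb_n),\cS_n\Phi-\Phi}\,dt.
\end{multline*}
The left side tends to that of \eqref{eq:magnetic}, by the weak convergence of $\bb_n(t)$ and dominated convergence. The first term on the right tends to the right side of \eqref{eq:magnetic}, by \eqref{eq:b-conv} and \eqref{eq:u-conv}. The last term tends to zero by \eqref{eq:N-bound}, since $\cS_n\Phi\to\Phi$ in $L_2(0,\infty;H^\ell)$. Theorem \ref{thm:existence} is proved.\qed

\section{Proof of Theorem \ref{thm:uniqueness}}\label{sec:uniqueness}

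Everything in this section rests on the following lemma.

\begin{lem}\label{lem:trilinear}
Let $\alpha+\beta\ge d/2+1$. There are $\theta_1,\theta_2,\theta_3>0$ with $\theta_1+\theta_2+\theta_3=1$ such that
\begin{equation}\label{eq:trilinear}
\norm{\cN(\bff_1,\bff_2,\bff_3)}{H^{-\beta}}\lesssim\prod_{j=1}^3\norm{\bff_j}{2}^{1-\theta_j}\norm{\bff_j}{H^\beta}^{\theta_j}
\end{equation}
for all $\bff_1,\bff_2,\bff_3\in H^\beta$. Moreover, \eqref{eq:cancel} holds for every divergence-free $\bb\in H^\beta$.
\end{lem}

\begin{proof}
Put $\gamma=d/2+1-\alpha$ and $\sigma=(d+1-2\alpha)/4$, so that $2\sigma+1/2=\gamma\le\beta$. By \eqref{eq:standing}, the four numbers $\sigma$, $\alpha-1/2$, $1/2$, and $\gamma/2$ lie in $(0,d/2)$. Let $\bv=\cU(\bff_1\otimes\bff_2)$. Since $2\sigma-d/2=1/2-\alpha$ and $\alpha-d/2=1-\gamma$, we obtain from \eqref{eq:symbol} and Lemma \ref{lem:product} that
\begin{gather*}
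\norm{\bv}{\dH{\alpha-1/2}}\le\norm{\bff_1\otimes\bff_2}{\dH{1/2-\alpha}}\lesssim\norm{\bff_1}{\dH\sigma}\norm{\bff_2}{\dH\sigma},\\
\norm{\bv\otimes\bff_3}{\dH{1-\gamma}}\lesssim\norm{\bv}{\dH{\alpha-1/2}}\norm{\bff_3}{\dH{1/2}}.
\end{gather*}
These two lines prove \eqref{eq:key}. The Fourier transform of $\cN(\bff_1,\bff_2,\bff_3)$ is locally integrable and $|\xi|^\gamma\le(1+|\xi|^2)^{\beta/2}$, so the left side of \eqref{eq:key} dominates that of \eqref{eq:trilinear}. H\"older's inequality gives
\[
\norm{f}{\dH{\theta\gamma}}\le\norm{f}{2}^{1-\theta}\norm{f}{H^\beta}^\theta\quad(0\le\theta\le1).
\]
Hence \eqref{eq:trilinear} holds with $\theta_1=\theta_2=\sigma/\gamma$ and $\theta_3=1/(2\gamma)$.

Using \eqref{eq:symbol} and Lemma \ref{lem:product} once more, we have
\[
\norm{\bv}{\dH\alpha}\le\norm{\bff_1\otimes\bff_2}{\dH{1-\alpha}}\lesssim\norm{\bff_1}{\dH{\gamma/2}}\norm{\bff_2}{\dH{\gamma/2}}\le\norm{\bff_1}{H^\beta}\norm{\bff_2}{H^\beta}.
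\]
Thus both sides of \eqref{eq:cancel} are continuous on $H^\beta$. If $\bb\in H^\beta$ is divergence-free, then \eqref{eq:cancel} holds for $\cS_n\bb\in V_n$, and we let $n\to\infty$.
\end{proof}

A global weak solution exists by Theorem \ref{thm:existence}. Let $(\bu,\bb)$ be any global weak solution, and let $T<\infty$. By Lemma \ref{lem:Stokes} (2), we have $\bu=\cU(\bb\otimes\bb)$ for almost all $t$. By \eqref{eq:trilinear}, we have $\norm{\cN(\bb)}{H^{-\beta}}\lesssim\norm{\bb}{2}^2\norm{\bb}{H^\beta}$. So \eqref{eq:magnetic} yields
\[
\partial_t\bb=\cN(\bb)-\Lambda^{2\beta}\bb\in L_2(0,T;H^{-\beta}).
\]
By Proposition \ref{prop:standard} (4), we may take $\bb\in C([0,T];L_2)$, and integrating by parts in $t$ in \eqref{eq:magnetic} shows that $\bb(0)=\bb_0$. Lemma \ref{lem:Stokes} (1) then gives $\bu\in C([0,T];L_{q,\infty})$. Moreover, by Lemma \ref{lem:trilinear},
\[
\frac12\frac{d}{dt}\norm{\bb}{2}^2=\action{\cN(\bb)-\Lambda^{2\beta}\bb,\bb}=-\norm{\Lambda^\alpha\bu}{2}^2-\norm{\Lambda^\beta\bb}{2}^2,
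\]
which integrates to \eqref{eq:energy}.

Now let $(\bu^1,\bb^1)$ and $(\bu^2,\bb^2)$ be global weak solutions starting from $\bb_0$. By \eqref{eq:energy}, both $\norm{\bb^1(t)}{2}$ and $\norm{\bb^2(t)}{2}$ are at most $\norm{\bb_0}{2}$. Put $\bw=\bb^1-\bb^2$ and $A=\norm{\bb^1}{H^\beta}+\norm{\bb^2}{H^\beta}\in L_2(0,T)$. By trilinearity,
\[
\partial_t\bw+\Lambda^{2\beta}\bw=\cN(\bw,\bb^1,\bb^1)+\cN(\bb^2,\bw,\bb^1)+\cN(\bb^2,\bb^2,\bw).
\]
We pair this equation with $\bw$ and use Proposition \ref{prop:standard} (4) and \eqref{eq:trilinear}. Since each $\theta_j$ is less than $1$, Young's inequality gives
\begin{align*}
\frac12\frac{d}{dt}\norm{\bw}{2}^2+\norm{\Lambda^\beta\bw}{2}^2&\le C\sum_{j=1}^3\left(A\norm{\bw}{2}\right)^{1-\theta_j}\norm{\bw}{H^\beta}^{1+\theta_j}\\
&\le\norm{\Lambda^\beta\bw}{2}^2+C'(1+A^2)\norm{\bw}{2}^2,
\end{align*}
where $C$ and $C'$ depend only on $d$, $\alpha$, $\beta$, and $\norm{\bb_0}{2}$. As $\bw(0)=0$ and $A^2\in L_1(0,T)$, Gronwall's inequality forces $\bw=0$ on $[0,T]$. Then $\bu^1=\cU(\bb^1\otimes\bb^1)=\bu^2$ there as well. Since $T$ is arbitrary, Theorem \ref{thm:uniqueness} is proved.\qed

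\begin{thebibliography}{99}

\bibitem{BKS23} H.~Bae, H.~Kwon, and J.~Shin, \emph{Global solutions to Stokes-Magneto equations with fractional dissipations}, arXiv:2310.03255.

\bibitem{BCD11} H.~Bahouri, J.-Y.~Chemin, and R.~Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Grundlehren Math. Wiss., vol.~343, Springer, 2011.

\bibitem{BFV22} R.~Beekie, S.~Friedlander, and V.~Vicol, \emph{On Moffatt's magnetic relaxation equations}, Comm. Math. Phys. \textbf{390} (2022), 1311--1339.

\bibitem{DL72} G.~Duvaut and J.-L.~Lions, \emph{In\'equations en thermo\'elasticit\'e et magn\'etohydrodynamique}, Arch. Rational Mech. Anal. \textbf{46} (1972), 241--279.

\bibitem{G14} L.~Grafakos, \emph{Classical Fourier analysis}, 3rd ed., Grad. Texts in Math., vol.~249, Springer, 2014.

\bibitem{JT21} Y.~Ji and W.~Tan, \emph{Global well-posedness of a 3D Stokes-Magneto equations with fractional magnetic diffusion}, Discrete Contin. Dyn. Syst. Ser. B \textbf{26} (2021), 3271--3278.

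\bibitem{KK23} H.~Kim and H.~Kwon, \emph{Global existence and uniqueness of weak solutions of a Stokes-Magneto system with fractional diffusions}, J. Differential Equations \textbf{374} (2023), 497--547; arXiv:2302.02046.

\bibitem{LP59} J.-L.~Lions and G.~Prodi, \emph{Un th\'eor\`eme d'existence et unicit\'e dans les \'equations de Navier-Stokes en dimension 2}, C. R. Acad. Sci. Paris \textbf{248} (1959), 3519--3521.

\bibitem{MRR14} D.~S.~McCormick, J.~C.~Robinson, and J.~L.~Rodrigo, \emph{Existence and uniqueness for a coupled parabolic-elliptic model with applications to magnetic relaxation}, Arch. Ration. Mech. Anal. \textbf{214} (2014), 503--523.

\bibitem{M85} H.~K.~Moffatt, \emph{Magnetostatic equilibria and analogous Euler flows of arbitrarily complex topology. Part 1. Fundamentals}, J. Fluid Mech. \textbf{159} (1985), 359--378.

\bibitem{M21} H.~K.~Moffatt, \emph{Some topological aspects of fluid dynamics}, J. Fluid Mech. \textbf{914} (2021), P1.

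\bibitem{T23} J.~Tan, \emph{Weak solutions of Moffatt's magnetic relaxation equations}, arXiv:2311.18407.

\bibitem{T77} R.~Temam, \emph{Navier-Stokes equations: theory and numerical analysis}, North-Holland, 1977.

\bibitem{W03} J.~Wu, \emph{Generalized MHD equations}, J. Differential Equations \textbf{195} (2003), 284--312.

\end{thebibliography}

\end{document}
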